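\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\bd}{\dim_{\mathrm B}}
\newcommand{\lbd}{\underline{\dim}_{\mathrm B}\,}
\newcommand{\ubd}{\overline{\dim}_{\mathrm B}\,}

\title{A short proof of the horizon theorem\\ for prevalent surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Falconer and Fraser: for $\alpha\in[2,3]$, among the surfaces of upper box dimension at most $\alpha$, a prevalent one has box dimension $\alpha$ and a horizon of lower box dimension at least $\alpha-1$, and this is witnessed by a one-dimensional probe. Our probe is spanned by a lacunary cosine series. One Fourier coefficient at each scale then gives the lower bounds, and replaces the general theorem on dimensions of sums of functions that was used before. The version for Lipschitz spaces follows at once. We also shorten the proof that the bounds are sharp, and in doing so show that a prevalent set contains surfaces with horizons of every box dimension in $[\alpha-1,2]$.
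\end{abstract}

\section{Introduction and main results}

This section recalls the horizon problem and the notion of prevalence, states the results of Falconer and Fraser \cite{FF}, and explains where our proofs differ from earlier ones.

\subsection{The horizon problem}

Write $C[0,1]^d$ for the space of continuous real functions on $[0,1]^d$, with the metric $d_\infty$ given by the supremum norm, and write $G_f\subset\mathbb{R}^{d+1}$ for the graph of $f$. When $d=2$ the graph is called a \emph{surface}.

\begin{defn}
The \emph{horizon} of $f\in C[0,1]^2$ is the continuous function
\[
H(f)(x)=\max_{0\leq y\leq 1}f(x,y)\qquad (0\leq x\leq 1).
\]
\end{defn}

The horizon problem asks how the dimensions of $G_f$ and $G_{H(f)}$ are related. A surface has the \emph{horizon property} if the first exceeds the second by exactly one. This can fail, since rough parts of a surface may be hidden from view, so one studies random or generic surfaces. Brownian surfaces are treated in \cite{F91,FLV}. Here, as in \cite{FF}, `generic' means prevalent.

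\subsection{Prevalence}

Prevalence \cite{Ch,HSY} is a substitute for `Lebesgue almost everywhere' in infinite dimensions. We use it in the same form as \cite{FF}.

\begin{defn}
A Borel subset $F$ of a completely metrizable topological vector space $X$ is \emph{prevalent} if there are a Borel measure $\mu$ on $X$ and a compact set $K$ with $0<\mu(K)<\infty$ such that every translate of $F$ has $\mu$-null complement. It is \emph{1-prevalent} if $\mu$ can be taken to be Lebesgue measure on a one-dimensional subspace, which is then called a \emph{probe}.
\end{defn}

Thus a non-zero $\psi\in X$ spans a probe for the Borel set $F$ exactly when, for each $f\in X$, we have $f+\lambda\psi\in F$ for almost all $\lambda\in\mathbb{R}$. For a real variable, `almost all' will always refer to Lebesgue measure.

\subsection{Main results}

Let $N_\delta(E)$ count the $\delta$-mesh cubes that meet a bounded set $E$. The lower and upper limits of $\log N_\delta(E)/\log(1/\delta)$ as $\delta\to0$ are the \emph{lower} and \emph{upper box dimensions} $\lbd E$ and $\ubd E$, and we write $\bd E$ when they agree. For $\alpha\in[d,d+1]$ put
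\begin{align*}
C_\alpha[0,1]^d&=\{f\in C[0,1]^d:\ubd G_f\leq\alpha\},\\
D_\alpha[0,1]^d&=\{f\in C[0,1]^d:\bd G_f=\alpha\}.
\end{align*}
The space $C_{d+1}[0,1]^d$ is all of $C[0,1]^d$ and carries the metric $d_\infty$. For $\alpha<d+1$ we use the metric $d_{\alpha,d}$ of \cite{FF}, whose definition is recalled in Section \ref{space}. The first result concerns graphs alone.

\begin{thm}[{\cite[Theorem 1.5]{FF}}]\label{graphs}
For $\alpha\in[d,d+1]$, the set $D_\alpha[0,1]^d$ is 1-prevalent in $C_\alpha[0,1]^d$.
\end{thm}

The main theorem brings in the horizon. For $\alpha\in[2,3]$ let
\[
F_\alpha[0,1]^2=\{f\in D_\alpha[0,1]^2:\alpha-1\leq\lbd G_{H(f)}\leq\ubd G_{H(f)}\leq2\}.
\]

\begin{thm}[{\cite[Theorem 1.6]{FF}}]\label{main}\hspace{1mm}
\begin{itemize}
\item[(1)] The set $F_3[0,1]^2$ is 1-prevalent in $(C[0,1]^2,d_\infty)$.
\item[(2)] If $2\leq\alpha<3$, then $F_\alpha[0,1]^2$ is 1-prevalent in $(C_\alpha[0,1]^2,d_{\alpha,2})$.
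\end{itemize}
\end{thm}

The proof in \cite{FF} takes as given a function whose graph has box dimension $\alpha-1$, and applies a general theorem on the dimensions of $G_{f+\lambda g}$. That theorem is assembled from four lemmas, the last of which integrates oscillation sums over sets of bad parameters to bound the measure of these sets. The recent preprint \cite{GVC} on self-similar domains uses the same lemmas. Gruslys et al.\ \cite{G+} also go through an inequality for general $f$ and $g$ in their proof of the case $\alpha=d+1$ of Theorem \ref{graphs}; see the account in \cite{Ba}. Random series give results for more general domains \cite{Ba} and the Hausdorff dimension of a prevalent horizon in $C[0,1]^2$ \cite{FH}, but these arguments supply no probe and do not treat the spaces in part (2).

We do without the theorem on sums. The mean oscillation of a function at scale $2^{-n}$ is at least the modulus of its cosine coefficient of frequency $2^n$. Along a line $f+\lambda\psi$ this coefficient is an affine function of $\lambda$, so it is small only on one short interval. If $\psi$ is a lacunary series, we can prescribe the slopes. A single calculation (Lemma \ref{probe}) therefore both produces a function of the required dimension and shows that it spans a probe, for all $\alpha$ including the endpoints.

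The ingredients have a history. From \cite{FF} we keep the choice of a probe independent of $y$, the resulting identity (\ref{shift}), and the use of the Borel--Cantelli lemma along dyadic scales. Detecting the roughness of a lacunary series by its coefficients is classical; see \cite{Jo}, and see \cite{KMY} for the box dimension of Weierstrass graphs. The closest precedent is Hunt's proof \cite{Hu} that nowhere differentiable functions are prevalent. He used a two-dimensional probe spanned by lacunary series with coefficients $n^{-2}$, and bounded oscillations from below by integrating against trigonometric functions. Our $\psi_0$ is essentially one of his series.

The next theorem shows that the range $[\alpha-1,2]$ in Theorem \ref{main} cannot be reduced, even by one point.

\begin{thm}\label{tight}
Let $\alpha\in[2,3)$ and $\beta\in[\alpha-1,2]$. Every prevalent subset of $(C_\alpha[0,1]^2,d_{\alpha,2})$ contains a function $f$ with $\bd G_{H(f)}=\beta$.
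\end{thm}

The cases $\beta=2$ and $\beta=\alpha-1$ give the two parts of \cite[Theorem 1.7]{FF}, which say that prevalence is lost if either of the outer inequalities defining $F_\alpha[0,1]^2$ is made strict.

Finally, for $s\in[0,1]$ call a continuous function $f$ \emph{$s$-H\"older} if
\[
[f]_s=\sup_{u\neq v}\frac{|f(u)-f(v)|}{|u-v|^s}<\infty .
\]
Let $\mathrm{Lip}_\alpha[0,1]^2$ be the Banach space of $(3-\alpha)$-H\"older functions on $[0,1]^2$, normed by $\|f\|_\infty+[f]_{3-\alpha}$. In this space the horizon property is prevalent.

\begin{thm}[{\cite[Theorem 1.8]{FF}}]\label{lip}
For $\alpha\in[2,3]$, the functions with $\bd G_f=\alpha$ and $\bd G_{H(f)}=\alpha-1$ form a 1-prevalent subset of $\mathrm{Lip}_\alpha[0,1]^2$.
\end{thm}

No result from the papers mentioned above is assumed in what follows.

\section{Box dimensions of functions}\label{box}

In this section we express box dimensions through mean oscillations and prove the lemma on which the theorems rest.

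For $0<\delta\leq1$, the $\delta$-mesh cuts $[0,1]^d$ into a family $\Delta_\delta^d$ of $\lceil1/\delta\rceil^d$ closed cells. If $f\in C[0,1]^d$ and $S$ is a cell, then $f(S)$ is an interval of length $R_f(S)=\max_Sf-\min_Sf$. Counting cubes in the column over each cell gives the standard estimate (compare \cite[Proposition 11.1]{Fa})
\begin{equation}\label{count}
N_\delta(G_f)\asymp\delta^{-d}+\delta^{-1}\sum_{S\in\Delta_\delta^d}R_f(S),
\end{equation}
with constants depending only on $d$. Define the \emph{mean oscillation} at scale $2^{-n}$ by
\[
\omega_n(f)=2^{-nd}\sum_{S\in\Delta_{2^{-n}}^d}R_f(S).
\]
Box dimensions may be computed along $\delta=2^{-n}$, so
\begin{equation}\label{dim}
\lbd G_f=d+\liminf_{n\to\infty}\frac{\log_2\big(1+2^n\omega_n(f)\big)}{n},
\end{equation}
and likewise for $\ubd G_f$ with the upper limit. Each $\omega_n$ is continuous for $d_\infty$, so both dimensions are Borel functions of $f$. Also, an $s$-H\"older function has $\omega_n(f)=O(2^{-sn})$, and hence
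\begin{equation}\label{holder}
[f]_s<\infty\quad\Longrightarrow\quad\ubd G_f\leq d+1-s.
\end{equation}

For $s\in[0,1]$ define $\psi_s\in C[0,1]^d$ by the uniformly convergent series
\[
\psi_s=\sum_{n=1}^\infty a_ne_n,\qquad a_n=n^{-2}2^{-sn},\qquad e_n(x_1,\dots,x_d)=\cos(2\pi 2^nx_1).
\]
This depends only on the first coordinate, and we use the same symbol for every $d$.

\begin{lma}\label{probe}
Let $s\in[0,1]$.
\begin{itemize}
\item[(1)] The function $\psi_s$ is $s$-H\"older, and so belongs to $C_{d+1-s}[0,1]^d$.
\item[(2)] If $f\in C[0,1]^d$, then $\lbd G_{f+\lambda\psi_s}\geq d+1-s$ for almost all $\lambda\in\mathbb{R}$.
\end{itemize}
\end{lma}

\begin{proof}
(1) Since $|\cos u-\cos v|\leq\min\{2,|u-v|\}\leq2|u-v|^s$, we have $[a_ne_n]_s\leq4\pi n^{-2}$, which is summable. Now use (\ref{holder}).

(2) The function $e_n$ has integral zero over each $S\in\Delta_{2^{-n}}^d$, and $|e_n|\leq1$. So for any $g\in C[0,1]^d$,
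\[
\Big|\int_{[0,1]^d}g\,e_n\Big|=\Big|\sum_S\int_S\big(g-\min_Sg\big)e_n\Big|\leq\omega_n(g).
\]
Take $g=f+\lambda\psi_s$. Orthogonality gives $\int\psi_se_n=a_n/2$, whence
\[
\omega_n(f+\lambda\psi_s)\geq\tfrac12a_n|\lambda-r_n|,\qquad\text{where } r_n=-\frac{2}{a_n}\int fe_n.
\]
The intervals $(r_n-n^{-2},r_n+n^{-2})$ have finite total length, so by the Borel--Cantelli lemma almost every $\lambda$ lies in only finitely many of them. For such $\lambda$ we have $\omega_n(f+\lambda\psi_s)\geq\frac12n^{-4}2^{-sn}$ for all large $n$, and (\ref{dim}) gives the result.
\end{proof}

Intervals of radius $2^{-\sqrt n}$ would serve equally well. Since $\sum_n2^{-t\sqrt n}<\infty$ for all $t>0$, the exceptional set of $\lambda$ in fact has Hausdorff dimension zero, both here and in Section \ref{proofs}.

\section{The space $(C_\alpha[0,1]^d,d_{\alpha,d})$}\label{space}

This section only checks that prevalence makes sense in $C_\alpha[0,1]^d$; it is a condensed form of \cite[Section 3]{FF}. Fix $\alpha\in[d,d+1)$. For $f\in C[0,1]^d$ and $k\geq1$ set
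\[
\|f\|_{(k)}=\|f\|_\infty+\sup_{0<\delta\leq1}\delta^{\alpha+1/k-1}\sum_{S\in\Delta_\delta^d}R_f(S)\in[0,\infty].
\]
The metric of \cite{FF} is $d_{\alpha,d}(f,g)=\sum_{k\geq1}\min\{2^{-k},\|f-g\|_{(k)}\}$.

\begin{prop}\label{tvs}
The metric $d_{\alpha,d}$ is complete on $C_\alpha[0,1]^d$ and makes it a topological vector space. The inclusion into $(C[0,1]^d,d_\infty)$ is continuous.
\end{prop}

\begin{proof}
By (\ref{count}), $f\in C_\alpha[0,1]^d$ if and only if $\|f\|_{(k)}<\infty$ for every $k$. The functions $\|\cdot\|_{(k)}$ are subadditive and homogeneous and dominate $\|\cdot\|_\infty$. So $C_\alpha[0,1]^d$ is a vector space on which they are norms, $d_{\alpha,d}$ induces the vector topology that they generate, and the inclusion is continuous.

A Cauchy sequence $(f_m)$ has a uniform limit $f$. Each $\|\cdot\|_{(k)}$ is a supremum of $d_\infty$-continuous functions, so $\|f-f_m\|_{(k)}\leq\liminf_{j}\|f_j-f_m\|_{(k)}$, which tends to $0$ as $m\to\infty$. Hence $f\in C_\alpha[0,1]^d$ and $d_{\alpha,d}(f_m,f)\to0$.
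\end{proof}

\section{Proofs of Theorems \ref{graphs}, \ref{main} and \ref{lip}}\label{proofs}

The sets in all three theorems are Borel. Indeed, the box dimensions of $G_f$ are Borel functions of $f$ by (\ref{dim}), we have $\|H(f)-H(g)\|_\infty\leq\|f-g\|_\infty$, and each of the spaces is continuously included in $(C[0,1]^d,d_\infty)$. It remains to name the probes.

\begin{proof}[Proof of Theorem \ref{graphs}]
Let $s=d+1-\alpha$ and $f\in C_\alpha[0,1]^d$. By Lemma \ref{probe}(1), the whole line $f+\mathbb{R}\psi_s$ lies in the vector space $C_\alpha[0,1]^d$. Lemma \ref{probe}(2) supplies the matching lower bound, so
\begin{equation}\label{exact}
\bd G_{f+\lambda\psi_s}=\alpha\qquad\text{for almost all }\lambda.
\end{equation}
Thus $\psi_s$ spans a probe.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha\in[2,3]$, $s=3-\alpha$ and $f\in C_\alpha[0,1]^2$. As $\psi_s$ does not depend on $y$,
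\begin{equation}\label{shift}
H(f+\lambda\psi_s)=H(f)+\lambda\psi_s .
\end{equation}
By Lemma \ref{probe}(2) with $d=1$, the graph of this function has lower box dimension at least $2-s=\alpha-1$ for almost all $\lambda$. Being a bounded plane set, it has upper box dimension at most $2$. Together with (\ref{exact}), this shows that $f+\lambda\psi_s\in F_\alpha[0,1]^2$ for almost all $\lambda$, which proves both parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
Let $s=3-\alpha$ and let $f$ be $s$-H\"older. Then $f\in C_\alpha[0,1]^2$ by (\ref{holder}), so the previous proof applies to $f$. The functions $\psi_s$ and $g=f+\lambda\psi_s$ are $s$-H\"older, and so is $H(g)$, because
\[
|H(g)(x)-H(g)(x')|\leq\max_y|g(x,y)-g(x',y)|.
\]
By (\ref{holder}), the upper bound $2$ for the horizon improves to $2-s=\alpha-1$.
\end{proof}

\section{Proof of Theorem \ref{tight}}

We follow the strategy of \cite[Section 5]{FF}: translate a compact family of surfaces so that all their horizons are attained on one line $y=y_0$, and choose that line by Fubini's theorem, an idea credited there to J.~T.~Hyde. The function $-W$ below plays the part of their `forcer'. Their `modifier', built from a sequence of polynomials, is replaced by a moving average $M$, and (\ref{exact}) lets us treat all $\beta$ together.

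Write $f_y(x)=f(x,y)$. The first lemma is a known slicing estimate, quoted in \cite{FF}, for which we include a proof.

\begin{lma}[Slices]\label{slice}
If $f\in C_\alpha[0,1]^2$, then $f_y\in C_{\alpha-1}[0,1]$ for almost all $y\in[0,1]$.
\end{lma}

\begin{proof}
Let $s=3-\alpha$. By the upper limit form of (\ref{dim}), a function $g$ lies in $C_{d+1-s}[0,1]^d$ if and only if $\sum_n2^{tn}\omega_n(g)<\infty$ for all rational $t<s$. For intervals $I,J$ and $y\in J$ we have $R_{f_y}(I)\leq R_f(I\times J)$, so $\int_0^1\omega_n(f_y)\,dy\leq\omega_n(f)$. Hence for each such $t$ the sum $\sum_n2^{tn}\omega_n(f_y)$ is integrable in $y$, and so is finite almost everywhere.
\end{proof}

\begin{lma}[Prescribed horizons]\label{ridge}
Let $K\subset C[0,1]^2$ be non-empty and compact, let $y_0\in[0,1]$ and let $g\in C[0,1]$. There is $h\in C_2[0,1]^2$ such that
\[
H(f+h)=f_{y_0}+g\qquad\text{for all }f\in K.
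\]
\end{lma}

\begin{proof}
Extend $g$ to $[0,2]$ by the constant value $g(1)$, and put
\[
M(x,y)=\int_0^1g\big(x+t|y-y_0|\big)\,dt .
\]
Then $M$ is continuous, $|M|\leq\|g\|_\infty$ and $M_{y_0}=g$. Where $r=|y-y_0|>0$ we have $M=r^{-1}\int_x^{x+r}g$, so both partial derivatives of $M$ are at most $2\|g\|_\infty/r$ in modulus. Thus $R_M(S)=O(1/(j+1))$ for a square $S\in\Delta_{2^{-n}}^2$ whose distance from the line $y=y_0$ lies in $[j2^{-n},(j+1)2^{-n})$. For each integer $j\geq0$ such squares fill at most three of the $2^n$ rows. Summing over $j\leq2^n$ gives $\omega_n(M)=O(n2^{-n})$.

Next let
\[
w(r)=\sup\big\{|u(x,y)-u(x,y')|:u\in K+M,\ x,y,y'\in[0,1],\ |y-y'|\leq r\big\}.
\]
This function is non-decreasing and subadditive, and $w(r)\to w(0)=0$ as $r\to0$ because the compact set $K+M$ is equicontinuous. Hence $w$ is continuous. The function $W(x,y)=w(|y-y_0|)$ depends only on $y$ and has variation at most $2w(1)$ in that variable, so $\omega_n(W)=O(2^{-n})$.

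Set $h=M-W$. Then $\omega_n(h)=O(n2^{-n})$, so $h\in C_2[0,1]^2$. For $f\in K$ the definition of $w$ gives
\[
(f+h)(x,y)\leq(f+M)(x,y_0)=f_{y_0}(x)+g(x),
\]
with equality at $y=y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tight}]
Let $F$ be prevalent in $C_\alpha[0,1]^2$, with $\mu$ and $K$ as in the definition. We apply Fubini's theorem twice, to the finite measure $\mu|_K$ and Lebesgue measure. The sets involved are product measurable, since $K$ is a compact metric space, the map $(f,y,\lambda)\mapsto f_y+\lambda\psi_{2-\beta}$ into $C[0,1]$ is continuous, and the box dimensions are Borel functions.

By Lemma \ref{slice} and Fubini's theorem, there is $y_0$ such that $f_{y_0}\in C_{\alpha-1}[0,1]\subseteq C_\beta[0,1]$ for $\mu$-almost all $f\in K$. By (\ref{exact}), applied in $C_\beta[0,1]$, and Fubini's theorem again, there is $\lambda$ such that $g=\lambda\psi_{2-\beta}$ satisfies
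\[
\bd G_{f_{y_0}+g}=\beta\qquad\text{for $\mu$-almost all }f\in K.
\]
The set $K$ is also compact for $d_\infty$, so Lemma \ref{ridge} provides $h\in C_2[0,1]^2\subseteq C_\alpha[0,1]^2$ with $H(f+h)=f_{y_0}+g$ for all $f\in K$. By prevalence, $f+h\in F$ for $\mu$-almost all $f$. As $\mu(K)>0$, some $f\in K$ satisfies both $f+h\in F$ and $\bd G_{H(f+h)}=\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} R.~Balka, Dimensions of graphs of prevalent continuous maps, \emph{J. Fractal Geom.} \textbf{3} (2016), 407--428.

\bibitem{Ch} J.~P.~R.~Christensen, On sets of Haar measure zero in abelian Polish groups, \emph{Israel J. Math.} \textbf{13} (1972), 255--260.

\bibitem{F91} K.~J.~Falconer, The horizon problem for random surfaces, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{109} (1991), 211--219.

\bibitem{Fa} K.~J.~Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed., Wiley, 2003.

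\bibitem{FF} K.~J.~Falconer and J.~M.~Fraser, The horizon problem for prevalent surfaces, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{151} (2011), 355--372. Numbering refers to arXiv:1102.0222.

\bibitem{FLV} K.~J.~Falconer and J.~L\'evy V\'ehel, Horizons of fractional Brownian surfaces, \emph{Proc. R. Soc. Lond. A} \textbf{456} (2000), 2153--2178.

\bibitem{FH} J.~M.~Fraser and J.~T.~Hyde, The Hausdorff dimension of graphs of prevalent continuous functions, \emph{Real Anal. Exchange} \textbf{37} (2011/12); arXiv:1104.2206.

\bibitem{G+} V.~Gruslys, J.~Jonu\v{s}as, V.~Mijovi\'c, O.~Ng, L.~Olsen and I.~Petrykiewicz, Dimensions of prevalent continuous functions, \emph{Monatsh. Math.} \textbf{166} (2012), 153--180.

\bibitem{GVC} Gurubachan, S.~Verma and V.~V.~M.~S.~Chandramouli, On the horizon problem over the product of self-similar fractals, preprint (2026), arXiv:2608.21047.

\bibitem{Hu} B.~R.~Hunt, The prevalence of continuous nowhere differentiable functions, \emph{Proc. Amer. Math. Soc.} \textbf{122} (1994), 711--717.

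\bibitem{HSY} B.~R.~Hunt, T.~Sauer and J.~A.~Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, \emph{Bull. Amer. Math. Soc.} \textbf{27} (1992), 217--238.

\bibitem{Jo} J.~Johnsen, Simple proofs of nowhere-differentiability for Weierstrass's function and cases of slow growth, \emph{J. Fourier Anal. Appl.} \textbf{16} (2010), 17--33.

\bibitem{KMY} J.~L.~Kaplan, J.~Mallet-Paret and J.~A.~Yorke, The Lyapunov dimension of a nowhere differentiable attracting torus, \emph{Ergodic Theory Dynam. Systems} \textbf{4} (1984), 261--281.

\end{thebibliography}

\end{document}
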